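# Source-Independent Quantum Random Number Generation at the Dead-Time Limit with Laser and Sunlight

Claude

*Autonomous unpublished manuscript*

## Abstract

Source-independent quantum random number generators based on polarization measurements certify at most one bit per detector click. Photon arrival times carry more entropy, but an untrusted source can dictate them. We show that one threshold detector behind a randomly switched two-level attenuator certifies this entropy from arbitrary light, provided that the light absorbed in the device stays private. The only calibration needed is an upper bound $\eta$ on the efficiency and an upper bound on the extinction of the attenuator. We prove composable finite-size security against quantum adversaries, allowing for any photon number, any mode structure and detector memory. We obtain the asymptotic rate in closed form and give an attack that matches it within the security model. With laser light, the rate is at least a fraction $1-\eta$ of the maximum that the dead time and clock allow to any generator, even one with a trusted source. Sunlight performs almost as well. For a detector with 10% efficiency, 50 ns dead time and 1 ns bins, the finite-size formula gives 75 Mbps. The results are theoretical.

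## Introduction

Cryptography needs random numbers that nobody else can predict. Quantum random number generators (QRNGs) supply them under different levels of trust [1]. Fully characterized devices are fast, and devices certified by a Bell test [2] need few assumptions but are slow. A source-independent (SI) QRNG lies between the two: its measurement is trusted, while its light may come from the adversary, Eve.

Cao et al. [3] built an SI-QRNG by squashing the light to a qubit and measuring it in two bases. Li et al. [4] included basis misalignment and efficiency mismatch, and reached 1.81 Mbps with a laser and 1.72 Mbps with sunlight. Their analysis needs calibrated values of both imperfections and assumes that Eve does not know the mismatch. Later work treated afterpulsing [5] and detector blinding [6]. A qubit yields at most one bit per click, so with a 50 ns dead time this approach cannot exceed 20 Mbps per detector at any clock rate.

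More bits per click have been certified with many-outcome measurements on a qubit [7], and with time–energy entangled pairs and dispersive optics [8,9]. Ref. [9] reports 4 Mbps. Generators based on linear photodiodes reach gigabits per second [10–12], but they do not operate at the single-photon level.

The natural way to make full use of a click detector is to record arrival times [13,14]. Such generators rely on a model of the source, and a recent one explicitly leaves injected light outside its analysis [15]. Li et al. [4] proposed removing the source assumption from arrival-time generators as a direction for future work.

In this work we remove that assumption and show that doing so costs almost no rate. We replace the two bases by two attenuation levels. Probing light at several attenuations is the detector-decoy idea of Moroder et al. [16], and a random shutter was used for randomness certification by Pivoluska et al. [17]. As in Refs. [11,12,18], the randomness originates in trusted loss inside the device. The finite-size argument follows the pattern of quantum probability estimation [19]. The new results are a calibration-free operator constraint, an explicit security bound derived from it, the exact rate under that constraint, and the attainment of the dead-time limit with untrusted light.

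## Results

### Scheme

Time is divided into $N$ bins of width $\delta$, and the dead time is $D$ bins. Logarithms are binary, and $h$ is the binary entropy. The procedure is as follows.

- **Source.** Light in an arbitrary state enters the device. It may be entangled across bins and with Eve.
- **Attenuation.** In bin $i$ a private seed selects the *test* setting $x_i=1$ with probability $\gamma$, and the *generation* setting $x_i=0$ otherwise. The generation setting attenuates more strongly.
- **Detection.** A bin is *armed* if no click was recorded in the preceding $D$ bins. In an armed bin we record $z_i=1$ for a click and $z_i=0$ for none. In other bins we record $z_i=0$.
- **Parameter estimation.** We count the number $n_{z|x}$ of armed bins with setting $x$ and outcome $z$.
- **Randomness extraction.** We hash the whole record $z_1\dots z_N$ with a random Toeplitz matrix to the length $\ell$ of Eq. (6).

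Let $L$ denote the device together with all the light it will receive. Its Hilbert space is separable, and the initial state $\rho_{LE}$ shared with Eve is arbitrary. In each bin, $L$ undergoes a quantum instrument that may depend on the current setting and on all earlier settings and outcomes. In an armed bin we write $M_{z|x}$ for its measurement operators, so $M_{0|x}+M_{1|x}=1$. We make three assumptions.

1. The settings are independent of each other and of $\rho_{LE}$, and a setting does not affect earlier bins.
2. Nothing in $L$ returns to Eve. In particular, the absorbed light stays in the device.
3. For a known $k\ge2$, every armed bin and every history satisfy

$$M_{0|1}\ \ge\ (M_{0|0})^{k}. \tag{1}$$

We call such a device *$k$-regular*. Equation (1) says that lowering the attenuation cannot suppress the no-click event faster than a power law. It holds for ordinary threshold detectors, as we now state.

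Suppose that the detector begins an armed bin in a classical internal state $m$. Its no-click operator on the light of that bin is

$$(1-d_m)\,\Gamma(1-A_{x,m}),\qquad \Gamma(Y)=\bigoplus_{n\ge0}Y^{\otimes n}. \tag{2}$$

Here $d_m$ is the probability of a click unrelated to this light. The operator $0\le A_{x,m}\le1$ acts on the single-photon space and gives the overall detection efficiency at setting $x$.

**Lemma 1.** *Let $\eta<1$ and $0<\theta\le1/2$. If $A_{1,m}\le\eta$ and $A_{0,m}\ge\theta A_{1,m}$ for every $m$, then Eq. (1) holds with*

$$k=1+\frac{1-\theta}{\theta(1-\eta)}. \tag{3}$$

The state $m$ may depend on the whole past and may be known to Eve. The efficiency may depend on wavelength, polarization and time in a way that she chooses. Dark counts, afterpulses and delayed clicks from earlier bins all enter through $d_m$. A fixed absorber of transmittance $\eta$ enforces the first bound without any calibration of the detector efficiency.

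We now define the output length. Before the run, choose $r,\beta,\gamma\in(0,1)$, and put $p=1-r$ and $\alpha=1+\beta$. Let

$$b=\max\left\{\frac{1-p^\beta}{r^k\,(k/\alpha-p^\beta)},\ \frac{1-r^\beta}{r^\beta(1-r^k)-kp\,r^{k-1}/\alpha}\right\}, \tag{4}$$

$$\begin{aligned}
F_{0|0}&=r^{-\beta}\Big(1+\frac{bkp\,r^{k-1}}{\alpha}\Big), &\qquad F_{1|0}&=p^{-\beta}\Big(1-\frac{bk\,r^{k}}{\alpha}\Big),\\
F_{0|1}&=1-\frac{1-\gamma}{\gamma}\,b\,(1-r^k), &\qquad F_{1|1}&=1+\frac{1-\gamma}{\gamma}\,b\,r^k .
\end{aligned}\tag{5}$$

The parameters are *admissible* if both denominators in Eq. (4) and all four $F_{z|x}$ are positive. For fixed $r$ and $\gamma$, this is true for all sufficiently small $\beta$. Set

$$S=\frac1\beta\sum_{x,z}n_{z|x}\log F_{z|x},\qquad 
\ell=\Big\lfloor S-\log N-\frac{\alpha}{\beta}\log\frac1\varepsilon\Big\rfloor, \tag{6}$$

with $\ell$ clipped to the range $[0,N]$.

**Theorem 1 (security).** *For every $k$-regular device, every initial state and all admissible parameters, the output $K$ is $\varepsilon$-secret:*

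$$\sum_{\ell\ge1}\frac12\Big\|\rho^{(\ell)}_{KE'}-2^{-\ell}\,1_K\otimes\rho^{(\ell)}_{E'}\Big\|_1\le\varepsilon .$$

*Here $\rho^{(\ell)}$ is the subnormalized state for output length $\ell$, and $E'$ contains Eve's system, all the settings and the hash seed.*

The hash seed can therefore be reused. The settings consume $h(\gamma)$ bits per bin asymptotically.

### Generation rate

To evaluate performance, consider a run in which each armed bin, independently of the past, gives no click with probability $q_x$ at setting $x$. This model plays no role in Theorem 1.

Assume $0<q_0<1$ and $q_0^k\le q_1<q_0$. The lower bound on $q_1$ follows from Eq. (1) by Jensen's inequality. Define $y_-\in(0,q_0]$ and $y_+\in[q_0,1)$ by

$$\frac{1-y_-^k}{1-y_-}=\frac{1-q_1}{1-q_0},\qquad y_+=\Big(\frac{q_1}{q_0}\Big)^{1/(k-1)},$$

and let

$$R=(q_0-q_1)\min_{y_-\le y\le y_+}\frac{h(y)}{y-y^k}. \tag{7}$$

**Theorem 2 (exact rate).** *Fix $\xi>0$ and $\varepsilon\in(0,1)$.*

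*(i) There are admissible parameters for which, almost surely,*

$$\liminf_{N\to\infty}\frac{\ell}{N}-h(\gamma)\ \ge\ \frac{R}{1+D(1-q_0)}-\xi .$$

*(ii) Let $\pi=(1-\gamma)(1-q_0)+\gamma(1-q_1)$. Any postprocessing that is $\varepsilon$-secret for all $k$-regular devices and all initial states outputs more than $N\big[\frac{R+\gamma}{1+D\pi}+\xi\big]$ bits from this run with probability at most $\varepsilon+o(1)$.*

Thus $R/[1+D(1-q_0)]$ is the optimal rate as $\gamma\to0$. The optimal attack mixes three kinds of bins: darkness, steady light and flashes that force a click. The test limits how often Eve can use the first and the last.

We next compare this rate with what any generator could achieve. Let $\lambda\in(1,2]$ solve $\lambda^{D+1}=\lambda^D+1$, and put $C_D=\log\lambda$. This is the capacity of run-length-limited sequences [20], and part (i) below is the usual counting bound.

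**Theorem 3 (dead-time limit).**

*(i) Consider any $\varepsilon$-secret generator, with a trusted source or not, whose only fresh randomness is such an $N$-bin click record. It outputs at least $(N+D)C_D+s$ bits with probability at most $\varepsilon+2^{-s}$.*

*(ii) If $q_0\ge1/2$ and $q_1\le e^{-2}q_0$, then*

$$R=q_0^{\,1-a}\,h(q_0^{\,a})\ \ge\ a\,h(q_0),\qquad a=\frac{\ln(q_0/q_1)}{(k-1)\ln(1/q_0)}. \tag{8}$$

*At $q_0=1/\lambda$ the rate in Theorem 2 is therefore at least $a\,C_D$ bits per bin.*

### Realization with laser and sunlight

Take $k$ from Eq. (3). Let the actual attenuation ratio be $\theta$, neglect dark counts, and adjust the brightness so that $q_0=1/\lambda$.

For a laser with $\mu$ detected photons per test bin on average, $q_0=e^{-\theta\mu}$ and $q_1=e^{-\mu}$. Equation (8) then gives $a=1-\eta$.

We model sunlight as $J$ independent thermal modes per bin, each contributing $\nu$ detected photons on average at the test setting. Then $q_0=(1+\theta\nu)^{-J}$ and $q_1=(1+\nu)^{-J}$. The inequalities $\ln\frac{1+\nu}{1+\theta\nu}\ge\frac{(1-\theta)\nu}{1+\nu}$ and $\ln(1+\theta\nu)\le\theta\nu$ give

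$$\frac{\ln(q_0/q_1)}{\ln(1/q_0)}\ge\frac{1-\theta}{\theta(1+\nu)}.$$

The laser obeys the same bound with $\nu=0$. The hypothesis of Theorem 3(ii) thus holds whenever $\theta\le\ln\lambda/[2(1+\nu)+\ln\lambda]$, and the optimal rate per bin satisfies

$$\boxed{\ \frac{1-\eta}{1+\nu}\,C_D\ \le\ \text{rate}\ \le\ C_D\ } \tag{9}$$

for every $D$. Adding a fixed absorber and using more light reduces both $\eta$ and $\nu$, so the two bounds meet in the limit. The number of bits per click is at least $a\log\frac{\lambda}{\lambda-1}$, which grows without bound as the clock becomes finer.

Table 1 evaluates Eq. (9) for the efficiency and dead time of the detectors in Ref. [4]. A 5800 K blackbody has about 0.25 photons per mode at 1550 nm, so we use $\nu\le0.026$. At that occupation roughly one hundred modes per bin are needed.

**Table 1. Calculated asymptotic rates for one detector with $\eta=0.1$ and 50 ns dead time.** The first row corresponds to the gated 4 MHz clock of Ref. [4], where the detector recovers between pulses.

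| Bin width | $D$ | $C_D$ | Upper limit (Mbps) | Laser, at least (Mbps) | Sunlight, at least (Mbps) |
|---|---|---|---|---|---|
| 250 ns | 0 | 1 | 4.0 | 3.6 | 3.5 |
| 10 ns | 5 | 0.362 | 36.2 | 32.5 | 31.7 |
| 5 ns | 10 | 0.244 | 48.8 | 43.9 | 42.8 |
| 1 ns | 50 | 0.0819 | 81.9 | 73.7 | 71.8 |

Finite-size effects are small. For a laser, 1 ns bins, an 1800 s run and $\varepsilon=2^{-100}$, Eq. (6) evaluated at the mean counts gives $1.35\times10^{11}$ bits (see Methods). This is 75 Mbps, or more than five bits per click, and the settings cost 0.18 Mbps. The example needs about 3.3 nW of light and 17 dB of switchable attenuation. Li et al. extracted $3.26\times10^9$ bits in the same time from two detectors, and collected 49 nW of sunlight [4].

## Discussion

Equation (9) shows that distrusting the source costs a click detector only a fraction of its capacity, and that this fraction can be made arbitrarily small. Compared with Ref. [4], the scheme needs no squashing model, no calibration of bases or efficiency mismatch, and no secrecy of the detector parameters. At the same 4 MHz clock, one detector gives about twice the rate reported there for two. At a 1 ns clock it gives about forty times that rate. These comparisons set a calculation against a measurement. The faster clock requires a nanosecond attenuator and jitter well below the bin width, since delayed clicks lower the certified rate.

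The scheme trusts the device more than Refs. [3,4] in one respect. Their analysis lets Eve control the common loss, whereas ours keeps the absorbed light private. Some such assumption is unavoidable for timing entropy of this kind. If Eve could collect every undetected photon, she would send number states, count the photons lost in each bin and learn the record.

Lemma 1 also requires the response in Eq. (2). A detector blinded into a superlinear regime [21] can violate Eq. (1) and needs separate protection.

The optimality in Theorem 2 refers to the class of all $k$-regular devices. A fully calibrated detector might allow a higher rate, but by Eq. (9) the gain is at most a factor $(1+\nu)/(1-\eta)$. Whether a passive device, without a switch, can reach the same limit is left open.

## Methods

### Regularity of threshold detectors

We prove Lemma 1. Fix $m$ and drop it from the notation. The function

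$$f(t)=\frac{kt}{1+(k-1)t}$$

is operator monotone on $[0,\infty)$. For $t\in[0,1]$ we have $(1-t)^{k-1}[1+(k-1)t]\le1$, and hence $(1-t)^k\le1-f(t)$. For $t\in[0,\eta]$, Eq. (3) gives $(k-1)\theta(1-t)\ge1-\theta$, and hence $f(\theta t)\ge t$. Therefore

$$(1-A_0)^k\ \le\ 1-f(A_0)\ \le\ 1-f(\theta A_1)\ \le\ 1-A_1 .$$

On positive operators, $\Gamma$ preserves order and commutes with powers. Also $(1-d)^k\le1-d$. Thus Eq. (1) holds for each $m$, and so for the direct sum over $m$. Finally, $\theta\le1/2$ gives $k\ge2$. ∎

### An operator inequality for one bin

Write $P(0)=1-\gamma$ and $P(1)=\gamma$.

**Lemma 2.** *For admissible parameters, Eq. (1) implies*

$$\sum_{x,z}P(x)\,F_{z|x}\,(M_{z|x})^\alpha\le1. \tag{10}$$

*Proof.* We first show that

$$\psi(y)=1+b(y^k-r^k)-F_{0|0}\,y^\alpha-F_{1|0}\,(1-y)^\alpha$$

is nonnegative on $[0,1]$. Substituting Eq. (5) gives $\psi(r)=\psi'(r)=0$. The conditions $\psi(0)\ge0$ and $\psi(1)\ge0$ say precisely that $b$ is at least the first and the second entry of Eq. (4), respectively.

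For $0<y<1$,

$$y^{2-k}\psi''(y)=bk(k-1)-\alpha\beta\Big[F_{0|0}\,y^{\beta+1-k}+F_{1|0}\,y^{2-k}(1-y)^{\beta-1}\Big].$$

Since $k\ge2$ and $\beta<1$, both terms in the bracket are log-convex, and the first is strictly convex. The bracket is therefore strictly convex, and it diverges at both endpoints. It follows that there are $0<y_1\le y_2<1$ such that $\psi$ is strictly concave on $[0,y_1]$ and on $[y_2,1]$, and convex on $[y_1,y_2]$.

If $r\le y_1$, strict concavity and $\psi(r)=\psi'(r)=0$ would give $\psi(0)<0$. Likewise $r\ge y_2$ would give $\psi(1)<0$. Hence $y_1<r<y_2$, and convexity gives $\psi\ge0$ on $[y_1,y_2]$. On each outer interval $\psi$ is concave and nonnegative at both ends, so it is nonnegative there too.

Apply $\psi\ge0$ to the operator $M_{0|0}$ and then use Eq. (1):

$$\sum_zF_{z|0}(M_{z|0})^\alpha\le1+b\big[(M_{0|0})^k-r^k\big]\le1+b\,(M_{0|1}-r^k).$$

For the test setting, $M^\alpha\le M$ gives

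$$\sum_zF_{z|1}(M_{z|1})^\alpha\le\sum_zF_{z|1}M_{z|1}=1-\frac{1-\gamma}{\gamma}\,b\,(M_{0|1}-r^k).$$

Adding these inequalities with weights $1-\gamma$ and $\gamma$ proves Eq. (10). ∎

In an unarmed bin we take $M_{0|x}=1$, $M_{1|x}=0$ and all factors equal to 1. Equation (10) then holds with equality.

### Security against general attacks

We use two published results. The first is the Araki–Lieb–Thirring inequality [22]: for positive operators $G,M$ and $\alpha\ge1$,

$$\operatorname{Tr}\big(G^{1/2}MG^{1/2}\big)^\alpha\le\operatorname{Tr}\big(G^\alpha M^\alpha\big). \tag{11}$$

The second is the privacy amplification theorem of Dupuis [23]. Let $\rho_{ZB}$ be a finite-dimensional classical–quantum state, and let $\sigma_B$ be a state whose support contains that of $\rho_B$. Hash $Z$ to an $\ell$-bit string $K$ with a family whose collision probability is $2^{-\ell}$, as it is for Toeplitz matrices. For $\alpha=1+\beta\in(1,2]$, the average over the family obeys

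$$\mathbb E\,\big\|\rho_{KB}-2^{-\ell}1\otimes\rho_B\big\|_1\le2^{2/\alpha-1}\Big[2^{\beta\ell}\operatorname{Tr}\big(\sigma_B^{-\beta/2\alpha}\rho_{ZB}\,\sigma_B^{-\beta/2\alpha}\big)^\alpha\Big]^{1/\alpha}. \tag{12}$$

Both sides are homogeneous of degree one in $\rho_{ZB}$, so Eq. (12) also holds for subnormalized states.

*Proof of Theorem 1.* We may give Eve a purification. The quantity to be bounded is continuous in the initial state, and Eq. (1) does not involve that state. It therefore suffices to treat pure states of finite Schmidt rank.

Let $\rho=\rho_L$. For a measurement operator $\Lambda$ on $L$, Eve's subnormalized state $\rho_E^\Lambda$ is the transpose of $\rho^{1/2}\Lambda\rho^{1/2}$ in the Schmidt basis. Hence

$$Q(\Lambda):=\operatorname{Tr}\big(\rho_E^{-\beta/2\alpha}\rho_E^\Lambda\,\rho_E^{-\beta/2\alpha}\big)^\alpha=\operatorname{Tr}\big(\rho^{1/2\alpha}\Lambda\rho^{1/2\alpha}\big)^\alpha,\qquad Q(1)=1 .$$

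Let $\Lambda_{\mathbf z|\mathbf x}$ be the measurement operator on the initial system for a partial record $\mathbf z$, given settings $\mathbf x$. Stacking the Kraus operators of this history into a single operator $V$ gives

$$\Lambda_{\mathbf z|\mathbf x}=V^\dagger V,\qquad \Lambda_{\mathbf zz|\mathbf xx}=V^\dagger(M_{z|x}\otimes1)V,$$

where $M_{z|x}$ describes the next bin.

Put $W=V\rho^{1/2\alpha}$ and $G=WW^\dagger$, both of finite rank. The operators $W^\dagger(M_{z|x}\otimes1)W$ and $G^{1/2}(M_{z|x}\otimes1)G^{1/2}$ have the same nonzero eigenvalues. Equations (11) and (10) then give

$$\sum_{x,z}P(x)F_{z|x}\,Q(\Lambda_{\mathbf zz|\mathbf xx})\le\operatorname{Tr}\Big[G^\alpha\sum_{x,z}P(x)F_{z|x}(M_{z|x})^\alpha\otimes1\Big]\le\operatorname{Tr}G^\alpha=Q(\Lambda_{\mathbf z|\mathbf x}).$$

The product of the factors $F$ along a complete record is $2^{\beta S}$. Induction over the bins yields

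$$\sum_{\mathbf x,\mathbf z}P(\mathbf x)\,2^{\beta S(\mathbf x,\mathbf z)}\,Q(\Lambda_{\mathbf z|\mathbf x})\le1. \tag{13}$$

Now apply Eq. (12) to the part of the state with output length $\ell$, taking $B=\mathbf XE$ and $\sigma_B=\sum_{\mathbf x}P(\mathbf x)|\mathbf x\rangle\langle\mathbf x|\otimes\rho_E$. The trace in Eq. (12) equals

$$Q_\ell=\sum_{(\mathbf x,\mathbf z)\text{ giving length }\ell}P(\mathbf x)\,Q(\Lambda_{\mathbf z|\mathbf x}).$$

For $\ell\ge1$, Eq. (6) gives $2^{\beta\ell}\le2^{\beta S}N^{-\beta}\varepsilon^\alpha$. Since $2^{2/\alpha-2}\le1$, Hölder's inequality and Eq. (13) bound the total distance by

$$\sum_{\ell=1}^N\big(2^{\beta\ell}Q_\ell\big)^{1/\alpha}\le N^{\beta/\alpha}\Big(\sum_{\ell=1}^N2^{\beta\ell}Q_\ell\Big)^{1/\alpha}\le\varepsilon .\qquad∎$$

### Optimizing the generation rate

Both upper bounds use the following observation.

**Lemma 3.** *Suppose that, with probability at least $1-\kappa$, the record lies in a set of at most $n$ strings determined by Eve's classical data and the seeds. Then an $\varepsilon$-secret generator outputs at least $t$ bits with probability at most $\varepsilon+\kappa+n2^{-t}$.*

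*Proof.* Eve lists the at most $n$ outputs that these strings produce. She tests whether the actual output has at least $t$ bits and is on her list. The real output passes with probability at least $\Pr[\ell\ge t]-\kappa$. An ideal output passes with probability at most $n2^{-t}$. These two probabilities differ by at most $\varepsilon$. ∎

*A three-point distribution.* For $r\in[y_-,y_+]$, let $Y$ take the values $r$, $1$ and $0$ with probabilities

$$w=\frac{q_0-q_1}{r-r^k},\qquad w_1=q_0-wr,\qquad w_0=1-q_0-w(1-r). \tag{14}$$

The condition $w_1\ge0$ is equivalent to $r\le y_+$, with equality exactly at $y_+$. Since $(1-y^k)/(1-y)$ is strictly increasing, $w_0\ge0$ is equivalent to $r\ge y_-$, with equality exactly at $y_-$. Direct substitution gives

$$\mathbb EY=q_0,\qquad\mathbb EY^k=q_1,\qquad\mathbb Eh(Y)=w\,h(r).$$

Thus $R$ is the smallest value of $\mathbb Eh(Y)$ in this family.

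*Proof of Theorem 2(i).* The armed bins are independent and identically distributed, and each uses $1+Dz$ bins of time. By the strong law of large numbers, their number is $N/(1+D\pi)+o(N)$. Hence $S/N$ converges to $\bar s/(1+D\pi)$, where $\bar s$ is the mean of $\beta^{-1}\log F_{z|x}$ in an armed bin.

Define

$$B(y)=y^k-r^k-kr^{k-1}(y-r),\qquad c_0=\frac{\log(1/p)}{B(0)},\qquad c_1=\frac{\log(1/r)}{B(1)}.$$

Here $B(0)=(k-1)r^k$ and $B(1)=1-r^k-kp\,r^{k-1}$, both positive by strict convexity. As $\beta\to0$, Eq. (4) gives $b/(\beta\ln2)\to c=\max\{c_0,c_1\}$. Expanding Eq. (5) at fixed $\gamma$, we obtain

$$\frac{\bar s}{1-\gamma}\ \longrightarrow\ q_0\log\frac1r+(1-q_0)\log\frac1p-c\big[q_1-r^k-kr^{k-1}(q_0-r)\big].$$

The right side is the expectation of $Y\log\frac1r+(1-Y)\log\frac1p-cB(Y)$ under Eq. (14). It therefore equals

$$w\,h(r)+w_0B(0)(c_0-c)+w_1B(1)(c_1-c). \tag{15}$$

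Choose $r$ to be a minimizer of $g(y)=h(y)/(y-y^k)$ on $[y_-,y_+]$. Differentiation gives

$$(r-r^k)^2g'(r)=B(0)\log\frac1r-B(1)\log\frac1p=B(0)B(1)(c_1-c_0).$$

If $w_1>0$, then $r<y_+$, so $g'(r)\ge0$ and $c=c_1$. If $w_0>0$, then $r>y_-$, so $g'(r)\le0$ and $c=c_0$. The last two terms of Eq. (15) thus vanish, leaving $R$. Choosing $\gamma$ small, and then $\beta$ small, proves the claim. ∎

*Proof of Theorem 2(ii).* Eve draws independent copies $Y_i$ of the minimizing distribution, keeps them, and stores a copy in $L$. In an armed bin the device gives no click with probability $Y_i$ at setting 0 and $Y_i^k$ at setting 1. This device is $k$-regular. Its settings and record have the same joint distribution as in the given run, so the output length also has the same distribution.

By the strong law,

$$-\frac1N\log\Pr[\mathbf z\mid\mathbf Y,\mathbf x]\ \longrightarrow\ \frac{(1-\gamma)R+\gamma\,\mathbb Eh(Y^k)}{1+D\pi}\ \le\ \frac{R+\gamma}{1+D\pi}.$$

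With probability $1-o(1)$, the record therefore lies in a set determined by $(\mathbf Y,\mathbf x)$ whose size is at most $2^{N[(R+\gamma)/(1+D\pi)+\xi/2]}$. Lemma 3 completes the proof. ∎

*Proof of Theorem 3.* The number $u_N$ of possible records satisfies $u_N=u_{N-1}+u_{N-D-1}$, with $u_j=1$ for $-D\le j\le0$. By induction $u_N\le\lambda^{N+D}$, and part (i) follows from Lemma 3.

For part (ii), take $r=y_+=q_0^{\,a}$, where $0<a\le1$. Then $w_1=0$, $w=q_0/r$ and $r\ge1/2$. Put $u=\ln(1/r)\le\ln2$ and $v=ku$, so that $v\ge\ln(q_0/q_1)\ge2$. Using $p\le1/2$ and $e^u-1\le u/\ln2$, we find

$$B(1)\ln\frac1p\ \ge\ e^{-v}\big[(e^v-1)\ln2-v\big]\ \ge\ ve^{-v}\ \ge\ B(0)\ln\frac1r .$$

The middle step holds because $(e^v-1)/v$ is increasing and $(e^2-1)\ln2>4$.

Hence $c=c_0$, and Eq. (15) equals $(q_0/r)h(r)$. This value is achievable by Theorem 1, so it is at most $R$ by Theorem 2(ii). It is at least $R$ by Eq. (7). This proves the equality in Eq. (8).

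For the inequality, let $\varphi(y)=\ln(1/y)/(1-y)$, which is positive and decreasing on $(0,1)$. The function

$$\frac{h(y)}{y\log(1/y)}=1+\frac{\varphi(1-y)}{\varphi(y)}$$

is then increasing. Comparing its values at $r\ge q_0$ and at $q_0$ gives $h(r)/r\ge a\,h(q_0)/q_0$, as required.

Finally, if $q_0=1/\lambda$, then $1-q_0=\lambda^{-(D+1)}$. Therefore $h(q_0)=[1+D(1-q_0)]\log\lambda$. ∎

### The finite-size example

Take $\eta=0.1$ and $\theta=1/46$, so that $k=51$. A laser with $\theta\mu=1/18$ gives $q_0=0.945959$, $q_1=0.077649$ and $r=y_+=e^{-0.05}$.

Choose $\gamma=10^{-5}$ and $\beta=2\times10^{-7}$. These parameters are admissible, with $b/\beta\approx0.7737$. The scores $\beta^{-1}\log F_{z|x}$, in bits, are approximately:

| Setting | No click | Click |
|---|---|---|
| Generation | $0.30003$ | $-0.08716$ |
| Test | $-1.0365\times10^5$ | $8.710\times10^3$ |

Their mean is $\bar s\approx0.2790$. For $D=50$, a fraction $0.2701$ of the $N=1.8\times10^{12}$ bins is armed, so $S\approx1.356\times10^{11}$. With $\varepsilon=2^{-100}$, the remaining terms of Eq. (6) subtract $5.0\times10^8$, leaving $\ell\approx1.35\times10^{11}$.
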